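\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\makeatletter
\renewcommand{\@seccntformat}[1]{\S\csname the#1\endcsname.\quad}
\makeatother

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{corollaryC}{Corollary C}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\rcod}{\rho_{\mathrm{cod}}}
\newcommand{\scod}{\sigma_{\mathrm{cod}}}
\DeclareMathOperator{\GF}{GF}

\title{A short proof of a linear bound for primes\\ in the orders of elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\rho(n)$ be the largest number of primes that can divide the order of a
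finite solvable group in which no element order has more than $n$ prime
divisors. Jabara and Keller recently showed that $\rho(n)\le 4n-1+\pi(2n)$. We
give a short proof of their theorem which needs only Hall subgroups and linear
algebra. The same argument yields the stronger bound
$\rho(n)\le\lfloor\frac{11}{3}n\rfloor+\pi(2n)$. It follows that
$\rho(n)\le\frac92 n$ for all $n$, which answers a question of Jabara and
Keller, and that $\rho(n)\le 4n$ for $n\ge 1000$.
\end{abstract}

\noindent\textbf{MSC 2020:} 20D60, 20D10, 20C15

\noindent\textbf{Keywords:} solvable groups; element orders;
$\rho$--$\sigma$ problem; abelian subgroups

\section{Introduction}\label{sec:intro}

Throughout, ``group'' means finite group.

As usual, $\pi(x)$ counts the primes $p\le x$. Given a group $G$, we write
$\rho(G)$ for the number of primes dividing $|G|$, and we set
\[
\sigma(G):=\max_{g\in G}\rho(\langle g\rangle),\qquad
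\rho(n):=\max\bigl\{\rho(G)\bigm| G\text{ solvable},\ \sigma(G)=n\bigr\}
\quad(n\in\mathbb N).
\]
Four values of this function have been determined.

\begin{center}
\begin{tabular}{c|cccc}
\hline $n$ & 1 & 2 & 3 & 4\\ \hline
$\rho(n)$ & 2 & 5 & 8 & 12\\
Due to & Higman \cite{Hi57} & Zhang \cite{Zh95} & Keller \cite{Ke94}
 & Keller \cite{Ke95b}\\ \hline
\end{tabular}

\medskip
Table 1
\end{center}

Zhang \cite{Zh95} bounded $\rho(n)$ by a quadratic function of $n$. Keller
lowered the order of growth to $n\ln n$ in \cite{Ke95a}, and then to $n$ in
\cite{Ke95c}, where he obtained $\rho(n)\le(4+o(1))n$ and conjectured that
$\rho(n)=3n$ for $n\ge4$. Yang \cite{Ya21} deduced the uniform estimate
$\rho(n)\le\frac{17}{3}n$. The best bounds so far are those of Jabara and Keller
\cite{JK26}, who also proved that $\rho(n)\ge 3n$ for $n\ge 4$. Their main
result \cite[Theorem~A]{JK26} is the inequality
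\begin{equation}\label{eq:JK}
\rho(n)\le 4n-1+\pi(2n)\qquad(n\in\mathbb N),
\end{equation}
together with two consequences: $\rho(n)\le\lfloor\frac92n\rfloor+2$ for every
$n$, and $\rho(n)\le\frac92n$ if $n\ge58$ or
$n\in\{1,2,44,46,47,\dots,54,56\}$.

Our aim is to give a simpler proof of this theorem. The argument turns out to
give a smaller leading constant as well.

\begin{theoremA}
Every $n\in\mathbb N$ satisfies
\[
\rho(n)\le\Bigl\lfloor\frac{11}{3}n\Bigr\rfloor+\pi(2n)\le 4n-1+\pi(2n).
\]
\end{theoremA}

The proof of \eqref{eq:JK} in \cite{JK26} chooses commuting \emph{elements}, one
layer of the group at a time. After each choice, the structure of all later
layers has to be rebuilt inside a centralizer. This is done by means of
\cite[Lemmas~4--6]{Ke95c}, and it is combined with a downward induction, a chain
lemma and a separate count of the even and the odd layers. We choose no elements
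until the very end. Instead, we carry along one \emph{abelian subgroup} whose
Sylow subgroups have large rank. Lemma~\ref{lem:key} lets us adjoin a new prime,
again with large rank, at the cost of lowering each of the old ranks by at most
two. The ambient group never changes, so nothing has to be rebuilt. Moreover,
only one layer has to be skipped, rather than every second one, and this
accounts for the constant $\frac{11}{3}$.

The framework is Keller's. The reduction in \S\ref{sec:prelim}, the removal of
the small primes, and the idea that large primes force large ranks, which in
turn give large centralizers, all come from \cite{Ke94,Ke95a,Ke95c}. (Our
references to individual lemmas of these papers follow the account in
\cite{JK26}.) The threshold $2n$ is taken from \cite{JK26}. No result of these
papers is assumed in the proof of Theorem~A.

The next statement contains the two consequences of \eqref{eq:JK} quoted above,
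and it answers \cite[Question~29]{JK26}.

\begin{corollaryB}
We have $\rho(n)\le\frac92n$ for all $n\in\mathbb N$, and $\rho(n)\le4n$ for all
$n\ge1000$.
\end{corollaryB}

There is also an application to characters. The codegree of an irreducible
character $\chi$ of $G$ is the integer $|G:\ker\chi|/\chi(1)$. Let $\rcod(G)$
count the primes dividing some codegree of $G$, and let $\scod(G)$ be the
largest number of primes dividing a single one. By a theorem of Moret\'o
\cite[Corollary~1.4]{Mo21}, if $\rho(n)\le Kn$ for all $n$, then
$\rcod(G)\le(K+\frac32)\scod(G)$ for all groups $G$. With $K=\frac92$, this
lowers the constant $\frac{67}{11}$ of \cite[Corollary~C]{JK26}.

\begin{corollaryC}
Every group $G$ satisfies $\rcod(G)\le 6\,\scod(G)$.
\end{corollaryC}

\section{Notation and preliminary results}\label{sec:prelim}

The rank of an elementary abelian group $P$ is denoted by $e(P)$. An abelian
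group contains an element whose order is divisible by every prime divisor of the
group order. Therefore
\begin{equation}\label{eq:abelian}
\rho(A)\le\sigma(G)\qquad\text{for every abelian subgroup } A\le G .
\end{equation}
The two lemmas of this section contain what we need about Keller's
$\sigma$-reduced subgroups (cf.\ \cite[Lemma~3]{Ke95c}).

\begin{lemma}\label{lem:reduced}
Let $G$ be solvable and $m=\rho(G)$. Then $G$ has elementary abelian subgroups
$P_1,\dots,P_m$, one for each prime divisor of $|G|$, such that each $P_j$ is
minimal among the nontrivial subgroups of $G$ normalized by
$P_1,\dots,P_{j-1}$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being empty. A minimal normal subgroup
$N$ of $G$ is an elementary abelian $p$-group for some prime $p$. Choose
$P_1,\dots,P_{m-1}$ in a Hall $p'$-subgroup of $G$ by induction, and let $P_m$
be minimal among the nontrivial subgroups of $N$ which they normalize.
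\end{proof}

Fix such subgroups, and put $M:=\{P_1,\dots,P_m\}$. We write $P_i\to P_j$ if
$i<j$ and $[P_i,P_j]\ne1$. For $k\ge0$, the \emph{layer} $L_k$ consists of those
$P\in M$ for which a longest chain $Q_0\to Q_1\to\dots\to P$ in $M$ has exactly
$k$ arrows. We put
\[
n_k:=|L_k|,\qquad \widehat n_k:=\sum_{j\ge k}n_j,
\]
so that $\rho(G)=\widehat n_0$.

\begin{lemma}\label{lem:layers}
Let $P,Q,R\in M$.
\begin{enumerate}[label=(\alph*)]
\item If $P\to Q$, then $C_P(Q)=1$.
\item If $P\to Q\to R$, then $P\to R$.
\item If $P\in L_i$ and $Q\in L_j$ with $i\le j$, then $P$ normalizes $Q$. If
$i=j$, then $P$ centralizes $Q$. In particular, $n_j\le\sigma(G)$ for all $j$.
\item If $V\in L_j$ and $0\le k\le j-2$, then there is a chain $Q\to R\to V$
with $Q\in L_k$ and $R\in L_{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $P=P_i$. The groups $P_1,\dots,P_{i-1}$ normalize $P$ and $Q$, and hence
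the proper subgroup $C_P(Q)$ of $P$. By minimality, this subgroup is trivial.

(b) Both $P$ and $Q$ normalize $R$. If $P$ centralized $R$, then so would
$[P,Q]$. As $1\ne[P,Q]\le Q$, this contradicts (a).

(c) An arrow always leads to a layer of larger index, so $Q\to P$ is impossible.
Thus either $[P,Q]=1$, or else $P\to Q$ and $i<j$. The last assertion follows
from \eqref{eq:abelian}.

(d) Take a chain $Q_0\to\dots\to Q_j=V$. The layer index increases strictly
along it and ends at $j$, so $Q_i\in L_i$ for all $i$. By (b), we have
$Q_k\to Q_{j-1}\to V$.
\end{proof}

\section{A key lemma}\label{sec:key}

In this section, $n\in\mathbb N$ is fixed, and $G$ is a solvable group such that
\begin{equation}\label{eq:hyp}
\sigma(G)\le n,\qquad\text{and}\qquad p>2n\ \text{ for every prime $p$ dividing }|G|.
\end{equation}
We keep the notation of \S\ref{sec:prelim}. The following lemma is a variant of
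the classical eigenspace argument for modules of Frobenius groups.

\begin{lemma}\label{lem:key}
Let $R,V\in M$ with $R\to V$. Let $A\le G$ be an abelian subgroup which
normalizes $R$ and $V$, and suppose that $[R,A]\ne1$. Then there is a subgroup
$D\le A$ such that $A/D$ can be generated by two elements and $e(C_V(D))>2n$.
\end{lemma}

\begin{proof}
Let $V$ be a $p$-group, let $\mathbb F$ be an algebraic closure of $\GF(p)$, and
put $\overline V:=V\otimes_{\GF(p)}\mathbb F$. Since $R$ is an abelian
$p'$-group, $\overline V$ is the direct sum of the nonzero common eigenspaces of
$R$, and these are permuted by $A$. As $R$ acts by scalars on each of them, $A$
cannot stabilize them all: otherwise $[R,A]\le C_R(V)=1$. Let $U$ be an
eigenspace which is moved by $A$, and let $B$ be a maximal subgroup of $A$
containing its stabilizer. Then $q:=|A:B|$ is a prime, so $q>2n$.

Put $W:=\sum_{b\in B}Ub$, and let $a_1,\dots,a_q$ be a transversal of $B$ in
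$A$. If $Uba_i=Ub'a_j$ with $b,b'\in B$, then $a_ia_j^{-1}\in B$, that is,
$i=j$. Hence the sum $Wa_1+\dots+Wa_q$ is direct.

The abelian group $B$ has a common eigenvector $0\ne w\in W$. Let $D:=C_B(w)$.
Then $B/D$ embeds in $\mathbb F^\times$ and is therefore cyclic, so $A/D$ can be
generated by two elements. As $A$ is abelian, $D$ fixes the linearly independent
vectors $wa_1,\dots,wa_q$. The dimension of a fixed space does not change under
extension of scalars, and so $e(C_V(D))\ge q>2n$.
\end{proof}

If $Q\to R\to V$, then we may take $A=Q$ in Lemma~\ref{lem:key}. In view of
Lemma~\ref{lem:layers}(d), this recovers Keller's rank estimate (cf.\
\cite[Lemma~7]{JK26}):
\begin{equation}\label{eq:rank}
e(V)>2n\qquad\text{whenever } V\in L_j \text{ and } j\ge2 .
\end{equation}

We come to the main step.

\begin{proposition}\label{prop:skip}
For every $k\ge2$ we have $n_k+\widehat n_{k+2}\le n$.
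\end{proposition}

\begin{proof}
List the members of $L_k\cup L_{k+2}\cup L_{k+3}\cup\cdots$ as $V_1,V_2,\dots$,
in order of nondecreasing layer index, and suppose that the list has at least
$n+1$ entries. We show by induction on $t=1,\dots,n+1$ that there are subgroups
$A_i\le V_i$ $(1\le i\le t)$ which centralize each other and satisfy
\[
e(A_i)>2(n+1-t)\qquad(1\le i\le t).
\]
For $t=n+1$, their product is then an abelian group whose order has $n+1$ prime
divisors, contrary to \eqref{eq:abelian}.

By \eqref{eq:rank}, we can start with $A_1:=V_1$. Now let $A_1,\dots,A_t$ be
given, where $t\le n$, and let $V:=V_{t+1}$ lie in $L_j$. If $j=k$, then
$V_1,\dots,V_{t+1}$ all lie in $L_k$, and we take $A_{t+1}:=V$, using
Lemma~\ref{lem:layers}(c) and \eqref{eq:rank}.

Otherwise $j\ge k+2$, and Lemma~\ref{lem:layers}(d) gives a chain $Q\to R\to V$
with $Q\in L_k$ and $R\in L_{j-1}$. Let $V_1,\dots,V_s$ be the entries of the
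list whose layer index is less than $j$; thus $s\le t$, and $Q$ is one of them.
The abelian group $A:=A_1\cdots A_s$ normalizes $R$ and $V$ by
Lemma~\ref{lem:layers}(c). It contains a nontrivial subgroup of $Q$, so
$[R,A]\ne1$ by Lemma~\ref{lem:layers}(a). Let $D\le A$ be as in
Lemma~\ref{lem:key}, and consider the $t+1$ groups
\[
A_1\cap D,\ \dots,\ A_s\cap D,\quad A_{s+1},\ \dots,\ A_t,\quad C_V(D).
\]
They centralize each other, since $V_{s+1},\dots,V_t$ lie in the same layer as
$V$. For $i\le s$, the group $A_i/(A_i\cap D)$ embeds in $A/D$, so
$e(A_i\cap D)\ge e(A_i)-2$. Finally, $e(C_V(D))>2n$. Hence all $t+1$ groups have
rank greater than $2(n-t)$, as required.
\end{proof}

To control the layer that was skipped, we use the following easier inequality.
It is a special case of \cite[Lemma~8]{JK26} (see also
\cite[Lemma~5]{Ke95a}), and we give a direct proof.

\begin{lemma}\label{lem:adjacent}
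For every $k\ge2$ we have $n_k+n_{k+1}\le n$.
\end{lemma}

\begin{proof}
Let $A$ be the product of the members of $L_k$; this is an abelian group. In
each $V\in L_{k+1}$ choose an irreducible $A$-submodule $W_V$, and let $W$ be
the product of these submodules. By Schur's lemma, each $A/C_A(W_V)$ is cyclic.
Hence, by \eqref{eq:rank} and Lemma~\ref{lem:layers}(c),
\[
e(C_P(W))\ge e(P)-n_{k+1}>2n-n>0\qquad\text{for all } P\in L_k .
\]
So $C_A(W)W$ is an abelian group whose order has $n_k+n_{k+1}$ prime divisors,
and \eqref{eq:abelian} applies.
\end{proof}

\section{Proofs of Theorem A and Corollary B}\label{sec:proofs}

\begin{proof}[Proof of Theorem A]
Let $X$ be a solvable group with $\sigma(X)=n$, and let $G$ be a Hall subgroup
of $X$ for the primes exceeding $2n$. Then $\rho(X)\le\rho(G)+\pi(2n)$, and $G$
satisfies \eqref{eq:hyp}. By Proposition~\ref{prop:skip} and
Lemma~\ref{lem:adjacent},
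\[
3\,\widehat n_2=2(n_2+\widehat n_4)+(n_3+\widehat n_5)+(n_2+n_3)+(n_3+n_4)\le5n .
\]
Together with $n_0,n_1\le n$, this gives
$\rho(G)=n_0+n_1+\widehat n_2\le\frac{11}{3}n$. As $\rho(G)$ is an integer, the
first inequality of the theorem follows. The second one holds because
$\frac{11}{3}n<4n$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Exactly $n-\lfloor\frac{n+1}{3}\rfloor$ of the integers $1,\dots,2n$ are prime
to $6$. They include the number $1$ and all primes up to $2n$ other than $2$ and
$3$. Hence $\pi(2n)\le n+1-\lfloor\frac{n+1}{3}\rfloor$. Since
$\lfloor\frac{11}{3}n\rfloor=4n-\lfloor\frac{n+2}{3}\rfloor$ and
$\lfloor\frac n3\rfloor+\lfloor\frac{n+1}{3}\rfloor+\lfloor\frac{n+2}{3}\rfloor=n$,
Theorem~A yields
\[
\rho(n)\le4n+\Bigl\lfloor\frac n3\Bigr\rfloor+1 .
\]
The right-hand side never exceeds $\lfloor\frac92n\rfloor+1$, and it is at most
$\frac92n$ for $n\in\{2,4,5\}$ and for $n\ge6$. For $n=1$, Theorem~A itself
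gives $\rho(1)\le4$. At this point every assertion of \cite[Theorem~A]{JK26} has
been proved. For the remaining value $n=3$ we quote $\rho(3)=8$ from
\cite{Ke94}.

Finally, Rosser and Schoenfeld \cite[Corollary~1]{RS62} proved that
$\pi(x)<1.25506\,x/\ln x$ for $x>1$. If $n\ge1000$, then $\ln(2n)>7.6$, so
$\pi(2n)<2.52\,n/7.6<\frac n3$. Thus $\rho(n)\le4n$ by Theorem~A.
\end{proof}

Table~2 sets Theorem~A beside \eqref{eq:JK} and the computer-assisted bounds of
\cite[Theorem~B]{JK26}, which cover $6\le n\le17$. The latter remain better for
$6\le n\le10$; Theorem~A matches them for $n=11$ and improves them for
$12\le n\le17$.

\begin{center}
\begin{tabular}{c|cccccccc}
\hline $n$ & 8 & 10 & 11 & 12 & 17 & 22 & 50 & 100\\ \hline
\cite[Theorem~A]{JK26} & 37 & 47 & 51 & 56 & 78 & 101 & 224 & 445\\
\cite[Theorem~B]{JK26} & 33 & 43 & 48 & 54 & 77 & -- & -- & --\\
Theorem A & 35 & 44 & 48 & 53 & 73 & 94 & 208 & 412\\ \hline
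\end{tabular}

\medskip
Table 2. Three estimates for $\rho(n)$.
\end{center}

\section{Further remarks}\label{sec:further}

\begin{remark}
(a) For \eqref{eq:JK} alone, only the case $k=2$ of
Proposition~\ref{prop:skip} and Lemma~\ref{lem:adjacent} is needed. Under
\eqref{eq:hyp}, the lemma gives $n_3\le n-1$, because $n_2\ge1$ whenever
$n_3\ge1$. Hence
\[
\rho(G)=n_0+n_1+n_3+(n_2+\widehat n_4)\le4n-1 .
\]

(b) The constant $\frac{11}{3}$ is the best that our inequalities for the $n_k$
can give. If $n=3s$, then all of them are satisfied by
$(n_0,\dots,n_5)=(3s,3s,s,2s,s,s)$, with no further layers, and the sum is
$11s$. We do not claim that this vector comes from a group.
\end{remark}

Jabara and Keller ask in \cite[Question~31]{JK26} whether $\rho(n)\le4n$ always
holds. Corollary~B leaves only finitely many values of $n$ to be decided. They
also ask whether the threshold $2n$ in their argument can be lowered to $n$
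\cite[Question~30]{JK26}, and we have not settled this. In our proof the factor
$2$ comes from the two generators of $A/D$ in Lemma~\ref{lem:key}, which
suggests the following variant of their question.

\begin{question}
Does Proposition~\ref{prop:skip} remain valid if, in \eqref{eq:hyp}, the prime
divisors of $|G|$ are only required to exceed $n$?
\end{question}

\end{document}
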